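\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Kfin}{K_{\mathrm{fin}}}

\title[Lubotzky--Weiss and strong Banach property (T)]{Counterexamples to the Lubotzky--Weiss conjecture with strong Banach property (T)}
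\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimura showed that a compact group can contain a finitely generated dense amenable subgroup together with a dense Kazhdan subgroup into which a prescribed countable residually finite group embeds. We prove that the second group may have Lafforgue's strong property $(\mathrm{T})$ with respect to all Banach spaces of non-trivial type, that it may contain the first group, and that the compact group may be the profinite completion of both. This holds for every product of distinct finite special linear groups in a fixed characteristic whose degrees tend to infinity, such as $\prod_{N\geq 3}\SL(N,\F_p)$. The conditions on the Banach spaces, on the degrees and on the prescribed group are all necessary.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group that is amenable and has Kazhdan's property $(\mathrm{T})$ is finite; see \cite{BHV} for both notions. In their work on how expansion depends on the choice of generators, Lubotzky and Weiss \cite[Conjecture~5.4]{LW} predicted that this incompatibility is also seen by compactifications.

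\begin{conjecture}[Lubotzky--Weiss conjecture]\label{conjecture=LW}
No infinite compact group has both a finitely generated dense amenable subgroup and a finitely generated dense subgroup with property $(\mathrm{T})$.
\end{conjecture}

Counterexamples were found by Ershov and Jaikin-Zapirain and by Kassabov; see \cite[Subsection~6.3]{EJ}. Mimura \cite{Mimura} proved that the Kazhdan group can be made to contain any given countable residually finite group. His compact group may be taken to be $\prod_{i\geq 1}\SL(ni,\F_p)$, with $n\geq3$ and $p$ odd, and he notes that for $n\geq 4$ his construction yields fixed points on $L_q$-spaces, $1<q<\infty$. Kionke and Schesler showed that amenability is not determined by the profinite completion \cite{KS1}. They also embedded an amenable group into a group with property $(\tau)$, a weakening of $(\mathrm{T})$, so that the profinite completions agree \cite[Theorem~10.2]{KS2}.

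We replace property $(\mathrm{T})$ by Lafforgue's \textit{strong Banach property $(\mathrm{T})$} \cite{Lafforgue}, which concerns representations of small exponential growth on arbitrary Banach spaces of non-trivial type (Definition~\ref{definition=Strong}). At the same time we replace density by equality of profinite completions, and we determine the products of special linear groups in characteristic $p$ for which this is possible.

\begin{theorem}[Main Theorem]\label{theorem=Main}
Let $p$ be a prime. Let $(N_j,q_j)_{j\in\mathbb{N}}$ be distinct pairs, where $N_j\geq 3$ and $q_j$ is a power of $p$, and let
\[
K=\prod_{j\in\mathbb{N}}\SL(N_j,\F_{q_j}).
\]
If $N_j\to\infty$, then there is a finitely generated group $\Lambda_1\leqslant K$ such that, for every countable residually finite group $H$, there is a finitely generated group $\Lambda_2$ with $\Lambda_1\leqslant\Lambda_2\leqslant K$ and with the following properties:
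\begin{enumerate}[$(i)$]
\item $\Lambda_1$ is amenable;
\item $\Lambda_2$ has strong Banach property $(\mathrm{T})$;
\item $H$ embeds into $\Lambda_2$;
\item both groups are dense in $K$, and the inclusions induce isomorphisms of profinite completions $\widehat{\Lambda_1}\simeq\widehat{\Lambda_2}\simeq K$.
\end{enumerate}
If $N_j\not\to\infty$, then $K$ has no finitely generated dense amenable subgroup.
\end{theorem}

Thus every such $K$ that violates Conjecture~\ref{conjecture=LW} violates it in this strong form. The theorem covers the products of special linear groups used in \cite{EJ} and \cite{Mimura}. Its sharpness is discussed in Remark~\ref{remark=Sharp}.

The standard examples of groups with strong Banach property $(\mathrm{T})$ are higher rank simple groups over non-archimedean local fields and their lattices, by work of Lafforgue \cite{Lafforgue}, Liao \cite{Liao} and de la Salle \cite{dlS}. For elementary groups over finitely generated commutative rings, Oppenheim \cite{OppSteinberg} proved the fixed point property on uniformly convex spaces. These are matrix groups over commutative rings, and so they cannot satisfy $(iii)$ for a general $H$.

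\begin{corollary}\label{corollary=Nonexact}
For every prime $p$, the group $\prod_{N\geq3}\SL(N,\F_p)$ is the profinite completion of a finitely generated residually finite amenable group. It is also the profinite completion of continuum many non-isomorphic residually finite groups that are non-exact and have strong Banach property $(\mathrm{T})$. Every affine isometric action of one of the latter groups on a Banach space of non-trivial type has a fixed point.
\end{corollary}

\begin{proof}[Proof of Corollary~$\ref{corollary=Nonexact}$ modulo Theorem~$\ref{theorem=Main}$]
Take $H=H_0\times H_1$, where $H_0$ is Osajda's residually finite non-exact group \cite{Osajda} and $H_1$ runs over B.~H.~Neumann's continuum of finitely generated residually finite groups \cite{Neumann}. Subgroups of exact groups are exact, and each $\Lambda_2$ has only countably many finitely generated subgroups. The last assertion follows from $(ii)$ by \cite[Proposition~5.6]{Lafforgue}.
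\end{proof}

The main work lies in $(ii)$. We generate a group by finite subgroups whose averaging operators almost commute. This is the method of angles of Dymara and Januszkiewicz \cite{DJ} and of \cite{EJ}, which Oppenheim \cite{OppAngles} adapted to Banach spaces. As in \cite{Lafforgue}, the gain comes from Bourgain's Hausdorff--Young inequality. For root subgroups over $\Mat_h(\F_p)$ this gain is exponential in $h$. However, such a subgroup has $p^{h^2}$ elements, so most of them have word length at least of order $h^2$, and the obvious bound on a representation of exponential growth destroys the gain.

We get around this by using the method twice. First we apply it to much smaller subgroups, made from a large finite field and its Frobenius map, and obtain a bound for the averaging operator of $\SL(h,\F_p)$. Once we have averaged over this group on both sides, a matrix only matters through its rank and determinant, and we may replace it by a short one. Tensor products let finitely many generators provide this structure for infinitely many $h$. Two families of tensor products, of coprime dimensions, let us reach all large degrees.

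Section~\ref{section=Angles} contains the analytic lemmas. The groups with strong Banach property $(\mathrm{T})$ are constructed in Section~\ref{section=Strong}, and the amenable group in Section~\ref{section=Amenable}. Theorem~\ref{theorem=Main} is deduced in Section~\ref{section=Proof}, and Section~\ref{section=Remarks} consists of remarks.

We write $[g,g']=gg'g^{-1}g'^{-1}$, and $|g|$ for word length. For a unital ring $R$ and $n\geq3$, the group $\E(n,R)$ is generated by the elementary matrices $e_{ab}^x$, where $a\neq b$ and $x\in R$. They satisfy
\[
[e_{ab}^x,e_{bd}^y]=e_{ad}^{xy}\qquad(a,b,d\text{ distinct}).\tag{$\#$}
\]
Hence, if $S\ni1$ generates $R$ as a ring, then the $e_{a,a+1}^x$ with $a\in\Z/n\Z$ and $x\in S$ generate $\E(n,R)$. Matrix units are denoted by $E_{ab}$, and averages over finite sets by $\mathbb{E}$.

\section{Kazhdan projections from finite subgroups}\label{section=Angles}

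A class $\mathcal{E}$ of complex Banach spaces has \textit{non-trivial type} if there are $r>1$ and $T<\infty$ such that
\[
\Big(\mathbb{E}_{\epsilon_i=\pm1}\Big\|\sum_i\epsilon_i\xi_i\Big\|^2\Big)^{1/2}\leq T\Big(\sum_i\|\xi_i\|^r\Big)^{1/r}
\]
for every finite family $(\xi_i)$ in every $X\in\mathcal{E}$. For a finitely generated group $\Gamma$, let $\mathcal{R}(\mathcal{E},C,s)$ be the class of representations $\pi$ of $\Gamma$ on spaces in $\mathcal{E}$ such that $\|\pi(g)\|\leq Ce^{s|g|}$ for all $g$.

\begin{definition}[\cite{Lafforgue}; see also \cite{Liao}]\label{definition=Strong}
The group $\Gamma$ has \textit{strong Banach property $(\mathrm{T})$} if, for every class $\mathcal{E}$ of non-trivial type that is stable under duality and complex conjugation, there is $s>0$ with the following property. For every $C\geq1$, the completion of $\mathbb{C}[\Gamma]$ for $\sup_{\pi\in\mathcal{R}(\mathcal{E},C,s)}\|\pi(\cdot)\|$ contains a real self-adjoint idempotent that acts in each such $\pi$ as a projection onto the invariant vectors.
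\end{definition}

Note that $s$ must not depend on $C$. It suffices to find, for each $C$, a symmetric finitely supported probability measure $\mu$ such that $\pi(\mu)^l$ converges in norm to a projection onto the invariant vectors, uniformly in $\pi\in\mathcal{R}(\mathcal{E},C,s)$.

The hypothesis on type is used only through the following theorem.

\begin{theorem}[Bourgain \cite{Bourgain}; see {\cite[Section~2]{Lafforgue}} for this form]\label{theorem=Bourgain}
Let $\mathcal{E}$ have non-trivial type. There are $\alpha,C_0>0$ such that, for every finite abelian group $A$, every $X\in\mathcal{E}$ and every $f\colon A\to X$,
\[
\Big(\mathbb{E}_{\chi\in\widehat{A}}\,\big\|\mathbb{E}_{a\in A}\,\chi(a)f(a)\big\|^2\Big)^{1/2}\leq C_0(\#A)^{-\alpha}\Big(\mathbb{E}_{a\in A}\|f(a)\|^2\Big)^{1/2}.
\]
\end{theorem}

In the rest of this section, $\pi$ is a representation of a group $\Gamma$ on $X\in\mathcal{E}$, and $M\geq1$. For a finite subgroup $A$, let $\mu_A$ be the uniform probability measure on $A$ and let $P_A=\pi(\mu_A)$. If $A$, $A'$ and $AA'$ are finite subgroups, then $P_AP_{A'}=P_{A'}P_A=P_{AA'}$.

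The first lemma is a variant of the Fourier estimates in \cite{Lafforgue}.

\begin{lemma}\label{lemma=Heisenberg}
Let $F$ be a field with $q$ elements. Let $\mathbf{x},\mathbf{y}\colon F^k\to\Gamma$ and $\mathbf{z}\colon F\to\Gamma$ be homomorphisms such that $\mathbf{z}(F)$ commutes with the images of $\mathbf{x}$ and $\mathbf{y}$, and $[\mathbf{x}(a),\mathbf{y}(b)]=\mathbf{z}(a\cdot b)$. Assume that $\|\pi(g)\|\leq M$ on the group generated by the three images. Write $P_{\mathbf{x}}$ and $P_{\mathbf{y}}$ for the averages over the images of $\mathbf{x}$ and $\mathbf{y}$. Then for every $t\in F$,
\[
\|P_{\mathbf{x}}(1-\pi(\mathbf{z}(t)))P_{\mathbf{y}}\|\leq 2C_0M^2q^{1-\alpha k},
\]
and the same holds with $\mathbf{x}$ and $\mathbf{y}$ interchanged.
\end{lemma}

\begin{proof}
For a character $\chi$ of $(F,+)$, put $\Pi_\chi=\mathbb{E}_{t}\,\overline{\chi(t)}\pi(\mathbf{z}(t))$. Let $\chi\neq1$ and $\xi\in X$, and put $f(a)=\pi(\mathbf{x}(a))P_{\mathbf{y}}\Pi_\chi\xi$. Then $\|f(a)\|\leq M\|\xi\|$, and the commutation relation gives
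\[
\pi(\mathbf{y}(b))P_{\mathbf{x}}P_{\mathbf{y}}\Pi_\chi\xi=\mathbb{E}_a\,\chi(-a\cdot b)f(a).
\]
As $b$ varies, $a\mapsto\chi(-a\cdot b)$ runs over all characters of $F^k$. By Theorem~\ref{theorem=Bourgain}, for some $b$ the right-hand side has norm at most $C_0Mq^{-\alpha k}\|\xi\|$. Hence $\|P_{\mathbf{x}}P_{\mathbf{y}}\Pi_\chi\|\leq C_0M^2q^{-\alpha k}$. Now use $1-\pi(\mathbf{z}(t))=\sum_{\chi\neq1}(1-\chi(t))\Pi_\chi$. To interchange $\mathbf{x}$ and $\mathbf{y}$, replace $\mathbf{z}(t)$ by $\mathbf{z}(-t)$.
\end{proof}

\begin{lemma}\label{lemma=Centre}
Let $L,A,A',Z_1,\dots,Z_m$ be finite subgroups of $\Gamma$, all normalized by $L$. Assume that $\langle A,A'\rangle=AA'Z_1\cdots Z_m$, and that each $Z_i$ is central in this group. If, for all $i$ and all $z\in Z_i$,
\[
\|P_{LZ_i}\|\leq M\quad\text{and}\quad\|P_{LA}(1-\pi(z))P_{LA'}\|\leq\eta,
\]
then $\|P_{LA}P_{LA'}-P_{\langle L,A,A'\rangle}\|\leq mM^m\eta$.
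\end{lemma}

\begin{proof}
The operator $P_L$ commutes with $P_A$, $P_{A'}$ and the $P_{Z_i}$. So the difference equals
\[
P_LP_AP_{A'}(1-P_{Z_1}\cdots P_{Z_m})=\sum_{i=1}^mP_{LA}(1-P_{Z_i})P_{LA'}\,P_{LZ_1}\cdots P_{LZ_{i-1}}.
\]
Finally, $1-P_{Z_i}$ is the average of $1-\pi(z)$ over $z\in Z_i$.
\end{proof}

The next lemma is a version of the criterion of \cite{OppAngles}. We include a proof because we need the constants to be polynomial in $M$, and because we assume bounds on the averaging operators only.

\begin{lemma}\label{lemma=Angle}
Let $m\geq2$, and let $B_1,\dots,B_m$ be subgroups of $\Gamma$, any two of which generate a finite group. Put $P_a=P_{B_a}$ and $P_{ab}=P_{\langle B_a,B_b\rangle}$. Assume that, for all $a\neq b$,
\[
\|P_a\|\leq M,\qquad\|P_aP_b-P_{ab}\|\leq\delta,\qquad 4m(3M)^{2m-1}\delta\leq1.
\]
Let $T=P_1P_2\cdots P_m\cdots P_2P_1$. Then there is a projection $P$ onto the space of $\langle B_1,\dots,B_m\rangle$-invariant vectors such that
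\[
\|T^l-P\|\leq 8mM^{2m-1}2^{-l}\qquad(l\geq0).
\]
If $B=\langle B_1,\dots,B_m\rangle$ is finite, then $P=P_B$, so that $\|P_B\|\leq9mM^{2m-1}$.
\end{lemma}

\begin{proof}
Put $d(\xi)=\max_a\|\xi-P_a\xi\|$. Then
\[
d(\xi)\leq2M\|\xi\|,\qquad d(P_b\xi)\leq3Md(\xi),\qquad\|\xi-P_aP_b\xi\|\leq2Md(\xi).
\]
Since $P_aP_b-P_{ab}=(P_aP_b-P_{ab})(1-P_{ab})$, we have
\[
\|\xi-P_{ab}\xi\|\leq2Md(\xi)+\delta\|\xi-P_{ab}\xi\|.
\]
Therefore $\|\xi-P_{ab}\xi\|\leq4Md(\xi)$, and $\|(P_aP_b-P_bP_a)\xi\|\leq8M\delta d(\xi)$.

Fix $a$, and move the first occurrence of $P_a$ in $T$ to the far left. This takes fewer than $m$ interchanges. Each contributes an error $T'(P_bP_a-P_aP_b)T''$, where $T'$ and $T''$ together have $2m-3$ factors. As $(1-P_a)P_a=0$, we obtain
\[
\|(1-P_a)T\xi\|\leq2M\cdot m\cdot8M\delta(3M)^{2m-3}d(\xi)\leq d(\xi)/2.
\]
So $d(T\xi)\leq d(\xi)/2$. Telescoping gives $\|T\xi-\xi\|\leq2mM^{2m-2}d(\xi)$, and hence $\|T^{l+1}-T^l\|\leq4mM^{2m-1}2^{-l}$. The limit $P$ fixes the invariant vectors and satisfies $d(P\xi)=0$, so it is a projection onto them. If $B$ is finite, then $P=P_BP=\lim_lP_BT^l=P_B$.
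\end{proof}

\section{Subgroups of $K$ with strong Banach property $(\mathrm{T})$}\label{section=Strong}

In this section and the next, $K$ is as in Theorem~\ref{theorem=Main} and $N_j\to\infty$. Put $K_j=\SL(N_j,\F_{q_j})$ and $\Kfin=\bigoplus_jK_j$.

For $n\in\{3,4\}$ and $i\geq1$, let $h_i=h_i^{(n)}$ be the least power of $n$ that is at least $4^i$. Thus $4^i\leq h_i<3\cdot4^i$ and $h_{i+1}\geq3h_i$. Consider the $\F_p$-vector spaces
\[
Y_i^{(n)}=(\F_{p^{h_i}})^n,\qquad X_m^{(n)}=Y_1^{(n)}\otimes\cdots\otimes Y_m^{(n)}.
\]
All tensor products are over $\F_p$. The numbers $3\dim X_m^{(3)}$ and $4\dim X_m^{(4)}$ are powers of $3$ and of $2$, so they are coprime. Hence, for all but finitely many $j$, we may write
\[
N_j=3a_j^{(3)}\dim X_{m_j}^{(3)}+4a_j^{(4)}\dim X_{m_j}^{(4)},\qquad a_j^{(3)},a_j^{(4)}>m_j\geq1,\qquad m_j\to\infty.
\]
For the finitely many other $j$ we put $m_j=0$. These indices are omitted from the sequences of linear maps below, and the elements of $K$ built from such sequences are the identity there. Put
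\[
U_j^{(n)}=(\F_{q_j})^{a_j^{(n)}},\qquad W_j^{(n)}=X_{m_j}^{(n)}\otimes U_j^{(n)},
\]
and identify $\F_{q_j}^{N_j}$ with $(W_j^{(3)})^3\oplus(W_j^{(4)})^4$. We number these seven \textit{blocks} by $\kappa=1,\dots,7$. The \textit{family} of $\kappa$ is $n(\kappa)=3$ if $\kappa\leq3$, and $n(\kappa)=4$ otherwise. For $\kappa\neq\lambda$, a sequence $w=(w_j)_j$ of $\F_{q_j}$-linear maps $W_j^{(n(\lambda))}\to W_j^{(n(\kappa))}$ defines a block elementary matrix $e_{\kappa\lambda}^w\in K$.

\begin{definition}
A \textit{pure} sequence is a sequence of maps $W_j^{(n')}\to W_j^{(n)}$ given in the form
\[
w_j=y_1\otimes\cdots\otimes y_{m_j}\otimes f_j.
\]
Here each $y_i\in\Hom(Y_i^{(n')},Y_i^{(n)})$ has maximal rank and does not depend on $j$, and $f_j\colon U_j^{(n')}\to U_j^{(n)}$ is an arbitrary $\F_{q_j}$-linear map. The \textit{edges} are the nine pairs
\[
(1,2),\,(2,3),\,(3,1),\qquad(4,5),\,(5,6),\,(6,7),\,(7,4),\qquad(1,4),\,(5,2).
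\]
Let $\mathcal{G}\leqslant K$ be generated by $\Kfin$ and all $e_{\kappa\lambda}^w$ with $(\kappa,\lambda)$ an edge and $w$ pure.
\end{definition}

The reverse of an edge is never an edge. Moreover, of two consecutive edges $(\kappa,\lambda)$ and $(\lambda,\nu)$, at least one lies within a family, where maximal rank means invertible. So the product of pure sequences along two consecutive edges is pure.

The aim of this section is the following proposition.

\begin{proposition}\label{proposition=Strong}
Every finitely generated subgroup of $\mathcal{G}$ is contained in a finitely generated group $\Gamma\leqslant\mathcal{G}$ with strong Banach property $(\mathrm{T})$, such that every homomorphism from $\Gamma$ to a finite group factors through the projection to finitely many coordinates.
\end{proposition}

We begin with word lengths. For a finitely generated unital $\F_p$-algebra $R$, fix a word length on $\E(n,R)$ and put $\ell_R(x)=\max_{a\neq b}|e_{ab}^x|$. Item $(2)$ below is the familiar distortion of unipotent elements; compare with \cite{LMR}.

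\begin{lemma}\label{lemma=Length}
\begin{enumerate}[$(1)$]
\item $\ell_R(x\pm y)\leq\ell_R(x)+\ell_R(y)$ and $\ell_R(xy)\leq2\ell_R(x)+2\ell_R(y)$.
\item For fixed $x\in R$, we have $\ell_R(f(x))=O(1+\deg f)$ for polynomials $f$ over $\F_p$.
\item For a fixed homomorphism $\tau$ from a finitely generated group to $R^\times$, we have $\ell_R(\tau(g))=O(1+|g|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item $(1)$ follows from $(\#)$. For the other two it suffices to treat one pair $(a,b)$, by conjugation in the finite group $\SL(n,\F_p)$.

For $(2)$, the matrix $g=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$, placed in the upper left corner, lies in $\E(n,R)$. It acts by conjugation on $\{e_{13}^ye_{23}^{y'}\}\simeq R^2$ as it does on columns. The first entry of $g^l\binom10$ is a monic polynomial in $x$ of degree $l$. So for suitable $a_l\in\F_p$, the vector $\sum_{l\leq\deg f}a_lg^l\binom10$ has first entry $f(x)$. By Horner's rule, the corresponding group element has length $O(1+\deg f)$. Its commutator with $e_{21}^1$ is $e_{23}^{\pm f(x)}$.

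For $(3)$, the matrices $\diag(\tau(\sigma),1,\tau(\sigma)^{-1},1,\dots,1)$ lie in $\E(n,R)$ by Whitehead's lemma. Multiply them over the letters $\sigma$ of a shortest word for $g$. The product has length $O(|g|)$ and conjugates $e_{12}^1$ to $e_{12}^{\tau(g)}$.
\end{proof}

Fix $n\in\{3,4\}$ and an $\F_p$-basis of each $\F_{p^{h_i}}$. We use four $\F_p$-linear operators on $\F_{p^{h_i}}$: the multiplication $t_i$ by a generator of the field, the Frobenius map $\phi_i$, the nilpotent shift $u_i$ that takes each basis vector to the next, and its transpose $v_i$. Let $Q_n\subseteq\prod_i\End_{\F_p}(\F_{p^{h_i}})$ be the unital ring generated by the sequences $t,\phi,u,v$. The finitely generated group $\E(n,Q_n)$ is a subgroup of $\prod_i\GL(Y_i^{(n)})$. For $g=(g_i)_i$ in this group, define the pure sequence
\[
\tau(g)=(g_1\otimes\cdots\otimes g_{m_j}\otimes1)_j\in\prod_j\End(W_j^{(n)}).
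\]
Fix a finite symmetric generating set $\Sigma_n\ni1$ of $\E(n,Q_n)$, and let $R_n$ be the ring generated by $\tau(\Sigma_n)$. The group $\E(n,R_n)$, acting on the blocks of family $n$, is a finitely generated subgroup of $\mathcal{G}$.

Given a finitely generated subgroup of $\mathcal{G}$, we now fix a group $\Gamma$ that contains it, contains $\E(3,R_3)$ and $\E(4,R_4)$, and is generated by a finite subset of $\Kfin$ together with the elements
\[
e_{\kappa\lambda}^w,\qquad(\kappa,\lambda)\text{ an edge},\quad w\in S_{\kappa\lambda},
\]
where each $S_{\kappa\lambda}$ is a finite set of pure sequences. We also fix a class $\mathcal{E}$ of non-trivial type. The letter $c$ denotes constants $\geq1$ that depend only on the data fixed so far, and may change from line to line. In particular, \textit{$c$ never depends on the parameters $J,s,C,\pi$ introduced below}.

Let $J\geq1$. An element of $\Gamma$ is called \textit{short} if its length is at most $c4^J$. For a pure sequence $w$ and $y\in\Hom(Y_J^{(n')},Y_J^{(n)})$, define the sequence $w[y]$ by replacing the factor $y_J$ of $w_j$ by $y$ if $m_j\geq J$, and by putting $w[y]_j=0$ if $m_j<J$. The map $y\mapsto w[y]$ is additive, and $w[y]w'[y']=(ww')[yy']$. Put
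\[
Z_{\kappa\lambda}(w)=\big\{e_{\kappa\lambda}^{w[y]}:\ y\in\Hom(Y_J^{(n(\lambda))},Y_J^{(n(\kappa))})\big\}.
\]
Let $L_\kappa\simeq\SL(Y_J^{(n(\kappa))})$ be the group that acts on the $J$-th tensor factor of the block $\kappa$, simultaneously for all $j$ with $m_j\geq J$, and acts trivially elsewhere. Here $\SL$ is taken over $\F_p$. The group $L=L_1\times\cdots\times L_7$ normalizes $Z_{\kappa\lambda}(w)$, and acts on the parameter $y$ by left and right multiplication.

An endomorphism of $\F_{p^{h_J}}$ is called \textit{basic} if it has one of the following forms:
\begin{itemize}
\item $a\phi_J^l$ with $a\in\F_{p^{h_J}}$ and $0\leq l<h_J$;
\item a matrix of rank at most $1$;
\item $\diag(a,1,\dots,1,0,\dots,0)$ with $a\in\F_p$.
\end{itemize}
An endomorphism of $Y_J^{(n)}$ is basic if its $n^2$ entries are. We write $\mathbf{1}$ for the identity sequence.

\begin{lemma}\label{lemma=Short}
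\begin{enumerate}[$(1)$]
\item For every $x\in\End(Y_J^{(n)})$ we have $\mathbf{1}[x]\in R_n$. If $x$ is basic, then $\ell_{R_n}(\mathbf{1}[x])\leq c4^J$.
\item We have $L\leqslant\Gamma$. If $a\neq b$ and $x\in\End_{\F_p}(\F_{p^{h_J}})$ is basic, then the element $1+E_{ab}\otimes x$ of $L_\kappa$ is short.
\item Let $e_{\kappa\lambda}^w$, with $w$ pure, belong to a fixed finite subset of $\Gamma$. Then $Z_{\kappa\lambda}(w)\leqslant\Gamma$. The element $e_{\kappa\lambda}^{w[y]}$ is short for every $y$ of rank $1$, and for at least one $y$ in every $L$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Put $h=h_J$. The element $(1-v^hu^h)(1-u^hv^h)$ of $Q_n$ equals $1$ in the coordinates $i\leq J$. For $i>J$ it is the product of the projections onto the last $h$ and the first $h$ basis vectors, which is $0$. Subtract the analogous element for $J-1$ (or $0$, if $J=1$). By Lemma~\ref{lemma=Length}, the unit $1_J$ of the $J$-th coordinate lies in $Q_n$ and satisfies $\ell_{Q_n}(1_J)\leq c4^J$.

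Multiplication by an element of $\F_{p^h}$ is a polynomial in $t_J$ of degree less than $h$. The projection onto the first $h-l$ basis vectors is $v_J^lu_J^l$; this includes $E_{11}$. Every matrix of rank $1$ has the form $aE_{11}a'$ with $a,a'\in\F_{p^h}^\times$, since $\F_{p^h}^\times$ is transitive on non-zero vectors and on non-zero functionals. So Lemma~\ref{lemma=Length} gives $\ell_{Q_n}(x1_J)\leq c4^J$ for every basic endomorphism $x$ of $\F_{p^h}$. For $a\neq b$,
\[
\mathbf{1}[E_{ab}\otimes x]=\tau(e_{ab}^{x1_J})-\mathbf{1},\qquad\mathbf{1}[E_{aa}\otimes x]=\mathbf{1}[E_{ab}\otimes x]\,\mathbf{1}[E_{ba}\otimes1].
\]
The estimate now follows from items $(3)$ and $(1)$ of Lemma~\ref{lemma=Length}. Every endomorphism is a sum of basic ones, which gives the first assertion.

$(2)$ Choose $\lambda\neq\kappa$ in the family of $\kappa$. Since $E_{bb}E_{ab}=0$, the element in question equals
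\[
\big[e_{\kappa\lambda}^{\mathbf{1}[E_{ab}\otimes x]},\,e_{\lambda\kappa}^{\mathbf{1}[E_{bb}\otimes1]}\big].
\]
It is short by $(1)$, and such elements generate $L_\kappa$.

$(3)$ Choose $\kappa'\notin\{\kappa,\lambda\}$ in the family of $\kappa$. By $(\#)$,
\[
e_{\kappa\lambda}^{\mathbf{1}[x]w}=\big[e_{\kappa\kappa'}^{\mathbf{1}},[e_{\kappa'\kappa}^{\mathbf{1}[x]},e_{\kappa\lambda}^w]\big],
\]
and there is a similar formula for right multiplication. Hence $e_{\kappa\lambda}^{w[xy_Jx']}$ is short whenever $x$ and $x'$ are basic. Taking $x$ and $x'$ of rank $1$, we obtain every $y$ of rank $1$, and these elements generate $Z_{\kappa\lambda}(w)$.

The $L$-orbit of $y$ is determined by the rank of $y$, together with its determinant if $y$ is square. As $y_J$ has maximal rank, every orbit contains $xy_J$ or $y_Jx$ for some $x=\diag(a,1,\dots,1,0,\dots,0)$. Such an $x$ is basic, and so is the identity.
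\end{proof}

Now let $\pi\in\mathcal{R}(\mathcal{E},C,s)$ be a representation of $\Gamma$, and put
\[
M=Ce^{s4^J}.
\]
Short elements satisfy $\|\pi(g)\|\leq M^c$. For a given constant $c$,
\[
\text{if }s<c^{-2},\text{ then for every }C,\qquad cM^ce^{-4^J/c}\longrightarrow0\quad(J\to\infty).\tag{$\ast$}
\]
The phrase \textit{for small $s$ and large $J$} will mean that $s$ is below a positive threshold independent of $C$, and that $J$ is above a threshold which may depend on $s$ and $C$, but not on $\pi$.

Most elements of $L$ are not short. The first use of Lemma~\ref{lemma=Angle} shows that their average nevertheless obeys the same kind of bound as a short element.

\begin{lemma}\label{lemma=Levi}
For small $s$ and large $J$, we have $\|P_L\|\leq cM^c$.
\end{lemma}

\begin{proof}
It suffices to treat one $L_\kappa$. Put $n=n(\kappa)$ and $h=h_J$. Fix a power $k$ of $n$ with $\alpha k\geq2$; it does not depend on $J$. For large $J$, the number $r=h/k$ is an integer. Let $F$ be the subfield of $\F_{p^h}$ of order $q=p^r$. Identify $\F_{p^h}$ with $F^k$, and let $\psi$ be the coordinatewise Frobenius map of $F^k$. Put $V_l=\Mat_k(F)\psi^l$. This is the space of all additive maps that are semilinear for the $l$-th power of the Frobenius map of $F$. By linear independence of field automorphisms and a dimension count,
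\[
V_l=\bigoplus_{i=0}^{k-1}\F_{p^h}\,\phi_J^{ir+l}.
\]
Thus every element of $V_l$ is a sum of $k$ basic maps, and $V_0+V_1$ generates the ring $\End_{\F_p}(\F_{p^h})$. Consequently $L_\kappa=\E(n,\End_{\F_p}(\F_{p^h}))$ is generated by the subgroups
\[
A_a=\{1+E_{a,a+1}\otimes x:\ x\in V_0+V_1\},\qquad a\in\Z/n\Z.
\]

Two of these subgroups commute unless their indices are consecutive. For consecutive indices, $\langle A_a,A_{a+1}\rangle$ is the product of $A_a$, $A_{a+1}$ and the $3k^2$ central subgroups
\[
Z_{b,d,l}=1+E_{a,a+2}\otimes FE_{bd}\psi^l,\qquad1\leq b,d\leq k,\quad0\leq l\leq2.
\]
By Lemma~\ref{lemma=Short}(2), every element of $\langle A_a,A_{a+1}\rangle$ is short. Given $(b,d,l)$, write $l=l'+l''$ with $l',l''\in\{0,1\}$. For $\zeta,\eta\in F^k$, put
\begin{align*}
\mathbf{x}(\zeta)&=1+E_{a,a+1}\otimes\sum_i\zeta_iE_{bi}\psi^{l'},\\
\mathbf{y}(\eta)&=1+E_{a+1,a+2}\otimes\sum_i\eta_i^{1/p^{l'}}E_{id}\psi^{l''}.
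\end{align*}
These lie in $A_a$ and $A_{a+1}$, and their commutator is $1+E_{a,a+2}\otimes(\zeta\cdot\eta)E_{bd}\psi^l$. We have $P_{A_a}=P_{A_a}P_{\mathbf{x}}$, $P_{A_{a+1}}=P_{\mathbf{y}}P_{A_{a+1}}$ and $q^{1-\alpha k}\leq p^{-\alpha h/2}$. So Lemma~\ref{lemma=Heisenberg} gives
\[
\|P_{A_a}(1-\pi(z))P_{A_{a+1}}\|\leq cM^ce^{-4^J/c}\qquad(z\in Z_{b,d,l}),
\]
and likewise in the opposite order. Lemma~\ref{lemma=Centre}, with the trivial group in place of $L$, now gives
\[
\|P_{A_a}P_{A_{a'}}-P_{\langle A_a,A_{a'}\rangle}\|\leq cM^ce^{-4^J/c}\qquad(a\neq a').
\]
Also $\|P_{A_a}\|\leq M^c$. By $(\ast)$, Lemma~\ref{lemma=Angle} applies for small $s$ and large $J$. Its last assertion gives $\|P_{L_\kappa}\|\leq cM^c$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{proposition=Strong}$]
For each edge, define finite subgroups of $\Gamma$ by
\[
A_{\kappa\lambda}=\prod_{w\in S_{\kappa\lambda}}Z_{\kappa\lambda}(w),\qquad B_{\kappa\lambda}=LA_{\kappa\lambda}.
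\]
Let $\Gamma_J$ be the group generated by the nine groups $B_{\kappa\lambda}$. It is supported on the coordinates with $m_j\geq J$. Let $\Phi_J$ be the finite group $\Gamma\cap\prod_{m_j<J}K_j$. A generator $e_{\kappa\lambda}^w$ differs from $e_{\kappa\lambda}^{w[y_J]}\in\Gamma_J$ by an element of $\Phi_J$. For large $J$, the generators taken from $\Kfin$ lie in $\Phi_J$. Hence $\Gamma=\Phi_J\times\Gamma_J$ for large $J$.

In the next three steps, $s$ is small and $J$ is large.

\smallskip
\noindent\textit{Step 1: norms of the averaging operators.} Let $Z=Z_{\kappa\lambda}(w)$ be as in Lemma~\ref{lemma=Short}(3). Then
\[
P_{LZ}=\mathbb{E}_y\,P_L\,\pi(e_{\kappa\lambda}^{w[y]})\,P_L.
\]
Each term depends only on the $L$-orbit of $y$, so it can be computed with a short element. Lemma~\ref{lemma=Levi} gives $\|P_{LZ}\|\leq cM^c$. The operator $P_{B_{\kappa\lambda}}$ is a product of boundedly many operators of this kind, so $\|P_{B_{\kappa\lambda}}\|\leq cM^c$.

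\smallskip
\noindent\textit{Step 2: angles.} Let $B=LA$ and $B'=LA'$ be the groups of two distinct edges. We claim that $\langle B,B'\rangle$ is finite and that
\[
\|P_BP_{B'}-P_{\langle B,B'\rangle}\|\leq cM^ce^{-4^J/c}.\tag{$\ast\ast$}
\]
If the edges are not consecutive in either order, then $A$ and $A'$ commute and the left-hand side is $0$. So let the edges be $(\kappa,\lambda)$ and $(\lambda,\nu)$. Then $\kappa\neq\nu$, and $\langle A,A'\rangle$ is the product of $A$, $A'$ and the central subgroups $Z_{\kappa\nu}(ww')$, where $w\in S_{\kappa\lambda}$ and $w'\in S_{\lambda\nu}$. Lemma~\ref{lemma=Short}(3) and Step~1 apply to these subgroups, because $ww'$ is pure and $e_{\kappa\nu}^{ww'}$ is a commutator of two generators.

Fix $w$ and $w'$, and put
\[
z_y=e_{\kappa\nu}^{(ww')[y]},\qquad\Psi(y)=P_B\,\pi(z_y)\,P_{B'}.
\]
The function $\Psi$ is constant on $L$-orbits. We estimate $\Psi(y)-\Psi(y+y')$, where $y$ is arbitrary and $y'$ has rank $1$. After applying one element of $L$ to both $y$ and $y'$, we may assume that $z_y$ is short. Write $y'=\beta\gamma^{\top}$ with column vectors $\beta$ and $\gamma$. For column vectors $\zeta,\eta$ over $\F_p$ of length $\dim Y_J^{(n(\lambda))}\geq4^J$, put
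\[
\mathbf{x}(\zeta)=e_{\kappa\lambda}^{w[\beta\zeta^{\top}]}\in A,\qquad\mathbf{y}(\eta)=e_{\lambda\nu}^{w'[\eta\gamma^{\top}]}\in A'.
\]
Their commutator is $z_{(\zeta\cdot\eta)y'}$. All three parameters have rank at most $1$, so the group generated by these elements consists of short elements. Since $z_y$ commutes with $A$ and $A'$,
\[
\Psi(y)-\Psi(y+y')=P_B\,\pi(z_y)\cdot P_{\mathbf{x}}(1-\pi(z_{y'}))P_{\mathbf{y}}\cdot P_{B'}.
\]
By Step~1 and Lemma~\ref{lemma=Heisenberg} with $F=\F_p$, this has norm at most $cM^cp^{-\alpha4^J}$. Every $y$ is a sum of at most $c4^J$ matrices of rank $1$. Hence, for \textit{every} $y$,
\[
\|P_B(1-\pi(z_y))P_{B'}\|=\|\Psi(0)-\Psi(y)\|\leq cM^ce^{-4^J/c}.
\]
Lemma~\ref{lemma=Centre} gives $(\ast\ast)$. The argument is the same with $B$ and $B'$ interchanged.

\smallskip
\noindent\textit{Step 3: the projection.} By Steps~1 and~2 and $(\ast)$, there is $s>0$ with the following property. For every $C$ there is $J$ such that Lemma~\ref{lemma=Angle} applies to the nine groups $B_{\kappa\lambda}$, with the same constants for all $\pi\in\mathcal{R}(\mathcal{E},C,s)$. Number these groups $B_1,\dots,B_9$, and put
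\[
\mu=\mu_{\Phi_J}*\mu_{B_1}*\cdots*\mu_{B_9}*\cdots*\mu_{B_1}.
\]
As $\Gamma=\Phi_J\times\Gamma_J$, the measure $\mu$ is symmetric, and $\pi(\mu)^l=P_{\Phi_J}T^l$ for $l\geq1$, with $T$ as in Lemma~\ref{lemma=Angle}. The norm of $P_{\Phi_J}$ is bounded uniformly in $\pi$, because $\Phi_J$ is finite. So $\pi(\mu)^l$ converges, uniformly in $\pi$, to a projection onto the $\Gamma$-invariant vectors. The group $\Gamma$ was chosen before $\mathcal{E}$, so it has strong Banach property $(\mathrm{T})$.

\smallskip
\noindent\textit{Step 4: finite quotients.} Let $f$ be a homomorphism from $\Gamma$ to a finite group. Each $L_\kappa$ is quasi-simple, and the order of its simple quotient tends to infinity with $J$. So $f(L)=1$ for large $J$. As an $L_\kappa$-module, $Z_{\kappa\lambda}(w)$ is a quotient of a sum of copies of the natural module. Hence $Z_{\kappa\lambda}(w)=[L_\kappa,Z_{\kappa\lambda}(w)]$, and $f(\Gamma_J)=1$. Finally, $\Gamma_J$ is the kernel of the projection of $\Gamma$ to the finitely many coordinates with $m_j<J$.
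\end{proof}

\section{An amenable group with profinite completion $K$}\label{section=Amenable}

In this section we prove the following.

\begin{proposition}\label{proposition=Amenable}
There is a finitely generated amenable group $\Lambda_1$ such that $\Kfin\leqslant\Lambda_1\leqslant\mathcal{G}$ and the natural map $\widehat{\Lambda_1}\to K$ is an isomorphism.
\end{proposition}

In the terminology of Kassabov and Nikolov \cite{KN}, such a group is a \textit{frame} for $K$. Amenable frames for certain products of alternating groups were constructed in \cite{KS2}. We need alternating groups of arbitrary degrees, and obtain them from periodic approximations of a subshift; the idea of approximating topological full groups by finite groups is due to Grigorchuk and Medynets \cite{GM}. The use of generators that commute in all but finitely many coordinates goes back to \cite{Neumann}; see also \cite{KN}.

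\begin{lemma}\label{lemma=Alternating}
Let $d_j\geq5$ and $d_j\to\infty$. There is a finitely generated amenable group $\Delta\leqslant\prod_j\Alt(d_j)$ that projects onto all but finitely many factors, and whose image modulo $\bigoplus_j\Alt(d_j)$ has no non-trivial finite quotient.
\end{lemma}

\begin{proof}
Let $(\Xi,T)$ be the Sturmian subshift of irrational slope $\beta\in(0,1)$. It is infinite and minimal. Its topological full group consists of the homeomorphisms $g\colon\xi\mapsto T^{f_g(\xi)}\xi$, where $f_g\colon\Xi\to\Z$ depends on finitely many letters. Let $G$ be the commutator subgroup of this group. Then $G$ is infinite, simple and finitely generated by Matui \cite[Theorems~4.9 and~5.4]{Matui}, and amenable by Juschenko and Monod \cite{JM}.

Put $\beta_j=\lfloor\beta d_j\rfloor/d_j$, and consider the $d_j$-periodic word
\[
\omega_j(x)=\lfloor(x+1)\beta_j\rfloor-\lfloor x\beta_j\rfloor\qquad(x\in\Z).
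\]
Fix $l$. For large $j$, the points $0,-\beta_j,\dots,-l\beta_j$ of $\mathbb{R}/\Z$ are distinct and have the same cyclic order as $0,-\beta,\dots,-l\beta$. Every subword of $\omega_j$ of length $l$ then occurs in $\Xi$. So for $g$ in the full group and for large $j$, we may evaluate $f_g$ on the letters of $\omega_j$ around any position $x$. Let $g_j$ move $x\in\Z/d_j\Z$ by the resulting amount. The identity $f_{gg'}=f_g\circ g'+f_{g'}$ gives $(gg')_j=g_jg'_j$ for large $j$. In particular $g_j$ is eventually a permutation, and it is eventually even if $g\in G$. We obtain a homomorphism
\[
G\longrightarrow\prod_j\Alt(d_j)\Big/\bigoplus_j\Alt(d_j).
\]

Let $\Delta$ be generated by lifts of finitely many generators of $G$ and by the element $\gamma$ that is the $3$-cycle $(0\ 1\ 2)$ in every coordinate. Each element of $\Delta$ moves points by an amount bounded independently of $j$. So any finitely many conjugates of $\gamma$ are supported in a fixed interval around $0$, and generate a finite group. Modulo the normal closure of $\gamma$ and the direct sum, both locally finite, $\Delta$ is a quotient of $G$. Hence $\Delta$ is amenable.

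Choose $l$ so large that $O,TO,\dots,T^4O$ are disjoint for every cylinder $O$ given by a word of length $l$. For each of these finitely many cylinders, $G$ contains a copy of $\Alt(5)$ that permutes the five sets. Let $j$ be large and $x\in\Z/d_j\Z$. The copy attached to the word read at $x$ induces the alternating group of $\{x,\dots,x+4\}$. By induction on $x$, the $j$-th projection of $\Delta$ contains all the $3$-cycles $(x\ \,x+1\ \,x+2)$, as conjugates of $(0\ 1\ 2)$. So this projection is $\Alt(d_j)$.

Finally, the word of length $l$ read at $0$ in $\omega_j$ is eventually independent of $j$. Thus, modulo the direct sum, some element of $G$ conjugates $\gamma$ to $\gamma^{-1}$. In a finite quotient of the image of $\Delta$, the group $G$ dies, and then so does $\gamma$, which has order $3$.
\end{proof}

The standard basis of $U_j^{(n)}$ splits each block of family $n$ into $a_j^{(n)}$ \textit{cells}, each a copy of $X_{m_j}^{(n)}\otimes\F_{q_j}$. Let $\Omega_j^{(n)}$ be the set of the $na_j^{(n)}$ cells of family $n$. Even permutations of cells define a subgroup $\mathcal{A}_n=\prod_j\Alt(\Omega_j^{(n)})$ of $K$.

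\begin{lemma}\label{lemma=Permutations}
For $n\in\{3,4\}$, we have $\mathcal{A}_n\leqslant\mathcal{G}$.
\end{lemma}

\begin{proof}
Let $D=\prod_j\End_{\F_{q_j}}(U_j^{(n)})$. Its elements act as pure sequences, so $\E(n,D)\leqslant\mathcal{G}$. The ring $D$ has stable rank one, being a product of matrix rings over fields. By Gaussian elimination (see \cite{Bass}), $\GL(n,D)=\E(n,D)\cdot\diag(D^\times,1,\dots,1)$. So $\E(n,D)$ is normal in $\GL(n,D)$, and the quotient is abelian by Whitehead's lemma. Every even permutation of at least five points is a commutator of even permutations \cite{Ore}. Hence every element of $\mathcal{A}_n\leqslant\GL(n,D)$ is a commutator, and lies in $\E(n,D)$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{proposition=Amenable}$]
Take $\Delta_n\leqslant\mathcal{A}_n$ as in Lemma~\ref{lemma=Alternating}, and put $\Delta=\Delta_3\times\Delta_4$. The Schreier graphs of $\Delta$ on the sets of cells have bounded degree, and the number of cells in each block tends to infinity. So we can choose a cell $x_\kappa=x_\kappa(j)$ in each block $\kappa$ in such a way that the mutual distances of these seven cells tend to infinity with $j$.

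For distinct cells $x,x'$ and a linear map $f$ from $x'$ to $x$, let $\varepsilon_{x,x'}(f)\in K_j$ be the corresponding elementary matrix. Let $\Theta$ be the finite set of the following elements of $K$, given by their $j$-th coordinates:
\begin{itemize}
\item $\varepsilon_{x_\kappa,x_\lambda}(g_1\otimes\cdots\otimes g_{m_j})$ and $\varepsilon_{x_\kappa,x_\lambda}(\theta_j)$, where $(\kappa,\lambda)$ is $(1,2)$ or $(5,6)$, $g\in\Sigma_{n(\kappa)}$, and $\theta_j$ is a fixed generator of the field $\F_{q_j}$;
\item $\varepsilon_{x_\kappa,x_\lambda}(y_1\otimes\cdots\otimes y_{m_j})$, where $(\kappa,\lambda)$ is $(1,4)$ or $(5,2)$, for one choice of maps $y_i$ of maximal rank in each case.
\end{itemize}
Each of them has the form $e_{\kappa\lambda}^w$ with $w$ pure, so $\Theta\subseteq\mathcal{G}$.

We check that $\langle\Delta,\Theta\rangle$ projects onto $K_j$ for large $j$. The projection contains $\Alt(\Omega_j^{(3)})\times\Alt(\Omega_j^{(4)})$. By Lemma~\ref{lemma=Short}(1), the maps in the first item generate the whole endomorphism ring of a cell. By $2$-transitivity and $(\#)$, the projection contains every $\varepsilon_{x,x'}(f)$ with $x,x'$ in the same family. The linear maps between two cells of different families form a simple bimodule over their endomorphism rings, and the maps in the second item are non-zero. So the projection contains every $\varepsilon_{x,x'}(f)$, and these generate $K_j$.

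Let $\Lambda\leqslant\mathcal{G}$ be generated by $\Delta$, $\Theta$ and the finitely many remaining factors $K_j$. The $K_j$ are quasi-simple, and their simple quotients are pairwise non-isomorphic. By Goursat's lemma, $\Lambda$ is dense in $K$.

Let $\mathcal{N}$ be generated by the $\Delta$-conjugates of $\Theta$. Two matrices $\varepsilon_{x,x'}(f)$ and $\varepsilon_{z,z'}(f')$ commute if $x'\neq z$ and $z'\neq x$. In $\Theta$, the first indices are $x_1,x_5$ and the second indices are $x_2,x_4,x_6$. By the choice of these cells, any two generators of $\mathcal{N}$ commute in all but finitely many coordinates. So the image of $\mathcal{N}$ in $K/\Kfin$ is an elementary abelian $p$-group. It is normal in the image of $\Lambda$, and the quotient is a quotient of $\Delta$. As $\Kfin$ is locally finite, $\Lambda$ is amenable.

Next we show that $\Kfin\leqslant\Lambda$. Let $K_j$ be a factor onto which $\langle\Delta,\Theta\rangle$ projects. The projection of $\mathcal{N}$ is a non-central normal subgroup of $K_j$, so it equals $K_j$. Hence $[\mathcal{N},\mathcal{N}]\leqslant\Lambda\cap\Kfin$ contains an element $g$ with $g_j$ non-central. By density, there are elements $g'\in\Lambda$ that are trivial on the rest of the support of $g$ and have arbitrary $j$-th coordinate. The commutators $[g,g']$ lie in $K_j$ and generate a non-central normal subgroup of it, that is, all of $K_j$.

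Let $\Lambda_1$ be the normal closure of $\Delta\Kfin$ in $\Lambda$. The quotient $\Lambda/\Lambda_1$ is a finitely generated elementary abelian $p$-group. So $\Lambda_1$ has finite index in $\Lambda$, and is finitely generated and amenable. The group $\Lambda_1/\Kfin$ is generated by conjugates of the images of $\Delta_3$ and $\Delta_4$, so it has no non-trivial finite quotient.

Let $f$ be a homomorphism from $\Lambda_1$ to a finite group. There is $j_0$ such that $f(K_j)=1$ for all $j>j_0$. Write $\Lambda_1=\prod_{j\leq j_0}K_j\times\Lambda'$, where $\Lambda'$ is supported on $j>j_0$. On $\Lambda'$, the map $f$ factors through $\Lambda'/\bigoplus_{j>j_0}K_j\simeq\Lambda_1/\Kfin$, so it is trivial there. Thus $f$ factors through finitely many coordinates, and $\widehat{\Lambda_1}\simeq K$.
\end{proof}

\section{The proof of Theorem~$\ref{theorem=Main}$}\label{section=Proof}

\begin{proof}[Proof of Theorem~$\ref{theorem=Main}$]
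Suppose that $N_j\to\infty$, and take $\Lambda_1$ from Proposition~\ref{proposition=Amenable}. Let $H$ be countable and residually finite. By a theorem of Wilson \cite{Wilson}, $H$ embeds into a $2$-generated residually finite group $\tilde{H}$. Choose a decreasing sequence $(H_i)_i$ of finite index normal subgroups of $\tilde{H}$, starting with $\tilde{H}$, whose intersection is trivial. Since $\#\Omega_j^{(3)}\to\infty$, there are indices $i(j)\to\infty$ such that $\tilde{H}/H_{i(j)}$ embeds into $\Alt(\Omega_j^{(3)})$. This embeds $\tilde{H}$ into $\mathcal{A}_3$, which lies in $\mathcal{G}$ by Lemma~\ref{lemma=Permutations}.

Apply Proposition~\ref{proposition=Strong} to $\langle\Lambda_1,\tilde{H}\rangle$, and call the resulting group $\Lambda_2$. Then $(i)$, $(ii)$ and $(iii)$ hold. The group $\Lambda_2$ is dense because it contains $\Lambda_1$, and its finite quotients factor through finitely many coordinates. This gives $(iv)$.

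For the last assertion we use a standard argument; compare with \cite{LW}. Suppose that $N_j=N$ for all $j$ in an infinite set $I$, and that $\Lambda\leqslant K$ is finitely generated, dense and amenable. The pairs $(N_j,q_j)$ are distinct, so $q_j\to\infty$ along $I$. Let $\mathbb{K}$ be a non-principal ultraproduct of the fields $\F_{q_j}$, $j\in I$. By the Tits alternative \cite{Tits}, the image of $\Lambda$ in $\SL(N,\mathbb{K})$ is virtually solvable. By the Lie--Kolchin theorem, some finite index normal subgroup $\Lambda_0$ of $\Lambda$ has an image that is triangularizable over the algebraic closure of $\mathbb{K}$.

On the other hand, $\Lambda_0$ projects onto the quasi-simple group $K_j$ for all large $j\in I$. For these $j$, the words of length at most $N^2$ in a fixed finite generating set of $\Lambda_0$ span $\Mat_N(\F_{q_j})$. The same finitely many words therefore span $\Mat_N(\mathbb{K})$. This contradicts triangularizability.
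\end{proof}

\section{Remarks}\label{section=Remarks}

\begin{remark}\label{remark=Sharp}
The hypotheses on $H$ are necessary, since a finitely generated subgroup of $K$ is countable and residually finite. The range of Banach spaces in $(ii)$ is also the largest possible, by an observation of Lafforgue; see the introduction of \cite{Liao}. Indeed, a class that is closed under finite representability and does not have non-trivial type contains $\ell^1$. An infinite group has no non-zero invariant vector in its regular representation on $\ell^1$, although this representation maps onto the trivial one. This excludes an idempotent as in Definition~\ref{definition=Strong}.
\end{remark}

\begin{remark}
Take $K=\prod_{N\geq3}\SL(N,\F_p)$. By $(ii)$ and \cite[Theorem~1.5]{Liao}, the Cayley graphs of the groups $\SL(N,\F_p)$ with respect to the generators of $\Lambda_2$ admit no uniform coarse embedding into any Banach space of non-trivial type. With respect to the generators of the subgroup $\Lambda_1$, which has the same finite quotients as $\Lambda_2$, they are not even expanders.
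\end{remark}

\begin{remark}
We have not tried to minimize the numbers of generators; see \cite{Mimura} for $2$-generated examples with the usual property $(\mathrm{T})$. Our proof leaves two questions open. It uses the fixed characteristic to make root subgroups finite, so it does not cover products in which infinitely many characteristics occur. It also uses the tensor structure of the generators, so it does not decide whether Proposition~\ref{proposition=Strong} holds with $K$ in place of $\mathcal{G}$.
\end{remark}

\end{document}
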